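\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[nameinlink]{cleveref}

\newcommand{\LUV}{\Lambda_{\textrm{UV}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\STr}{STr}

\title{A lower bound on the fine-tuning of the Standard Model and its weakly coupled extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A large anomalous dimension of the Higgs mass operator weakens the sensitivity of the electroweak scale to ultraviolet physics, and a recent Wilsonian study of the Standard Model singled it out as the most promising way to reduce the fine-tuning. We bound how much can be gained in this way. We write the tuning in closed form and extend it to theories with several scalars. We then prove an inequality that limits the integrated anomalous dimension of $H^\dagger H$ by the wave function renormalization of $H$. It holds for the one-loop flow of gauge-Yukawa theories with arbitrarily many new fields and thresholds, requires no fixed point, and is saturated by explicit models. If the top quark has no new interactions, its Yukawa coupling limits the total gain. For colourless new physics, with the Yukawa and electroweak couplings of the Higgs below $2$ and its quartic coupling below $1$, the tuning is at least $8\cdot10^{2}$ for a cutoff of $10$\,TeV and $2\cdot10^{30}$ for a Planckian one. Within this class of theories, the large-anomalous-dimension solution to the hierarchy problem cannot be realized.
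}

\begin{document}
\maketitle

\section{Introduction}

The Standard Model (SM) contains a single relevant parameter, the Higgs mass. If the SM is the low-energy limit of a theory defined at a much higher scale $\LUV$, this parameter has to be adjusted with a precision of order $m_H^2/\LUV^2$. This conflict with naturalness~\cite{tHooft} is the \textit{hierarchy problem}. In Wilsonian language, the ultraviolet (UV) parameters must lie very close to the critical surface that separates theories with and without electroweak symmetry breaking~\cite{Wetterich84,AokiIso}.

The renormalization group (RG) flow itself could provide a remedy. If the mass operator acquires a large positive anomalous dimension, trajectories leave the critical surface slowly, and a large separation of scales needs little adjustment. This idea was put forward as self-organized criticality~\cite{Bornholdt}. It has recently been realized in Yukawa models with Luttinger fermions~\cite{GiesPicciau,EckertGies} and studied in quantum gravity~\cite{Wetterich26}.

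The functional RG~\cite{Wetterich93} is well suited to these questions. After studies of simplified models~\cite{Krajewski,GSZ}, Garc\'es, Goertz, Lindner and Pastor-Guti\'errez~\cite{GGLP} used it to compute the tuning of the full SM numerically. They also modelled new physics in the Higgs sector by four constant deformations of the scalar flows, varied one at a time. Only the deformation that raises the Higgs anomalous dimension reduced the tuning appreciably, and a large number of new fields was suggested as one way to obtain it. Their analysis left open whether correlated and running deformations do better, and which deformations an actual field theory can produce.

For conformal theories some limits are known. A large dimension of $H$ drives the top Yukawa coupling to strong values~\cite{LutyOkui,Terao,RRTV}. One therefore needs the dimension of $H^\dagger H$ to be much larger than twice that of $H$~\cite{LutyOkui}, and this is restricted by the numerical conformal bootstrap~\cite{RRTV,PSV}. These bounds are non-perturbative, but they apply only at a fixed point. For running theories, weak individual couplings are not enough to give a bound, because anomalous dimensions grow with the number of fields and accumulate over many decades. We are not aware of an earlier general bound in this case.

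In this work we derive one. Our main result, \eqref{eq:main}, bounds the integrated anomalous dimension of $H^\dagger H$ along any one-loop trajectory in a broad class of renormalizable extensions of the SM. The new gauge group and the numbers of new fermions, scalars and thresholds are arbitrary, and none of them enters the bound. Together with the running of the top Yukawa coupling, it gives an explicit minimal tuning for the whole class. All results hold at leading-logarithmic accuracy, by which we mean one-loop flows with tree-level matching. We make no claim about strongly coupled Higgs sectors.

The paper proceeds as follows. In \Cref{sec:SM} we put the tuning of the SM in closed form. In \Cref{sec:class} we define the class of extensions and bound their tuning in terms of a single integral. This integral is estimated in \Cref{sec:bound}, where we also show that the estimate can be attained. In \Cref{sec:numbers} we obtain the minimal tuning, and in \Cref{sec:deformations} we return to the deformations of~\cite{GGLP}. \Cref{sec:conclusions} contains our conclusions, and the flow equations are derived in \Cref{app:flows}.

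\section{The tuning of the Standard Model in closed form}\label{sec:SM}

We begin by identifying the quantity to be bounded. We follow~\cite{Wetterich84,AokiIso} in separating the position of the critical surface from the distance to it. Let $k_0$ be an infrared (IR) scale near the top mass, and define
\begin{align}
t=\ln\frac{k}{k_0}\,,\qquad s=\frac{t}{16\pi^2}\,,\qquad
L=\ln\frac{\LUV}{k_0}\,,\qquad S=\frac{L}{16\pi^2}\,.
\end{align}
A prime denotes $d/ds$, and all integrals over $s$ run from $0$ to $S$.

For the potential $\mu^2H^\dagger H+\lambda(H^\dagger H)^2$, the flow of $\bar\mu^2=\mu^2/k^2$ in the symmetric regime is~\cite{GGLP}
\begin{align}\label{eq:flowfull}
\partial_t\bar\mu^2=(-2+\eta_H)\bar\mu^2+\frac{1}{8\pi^2}\left[3y_t^2-\frac{3\lambda}{(1+\bar\mu^2)^2}-\frac98g_2^2-\frac38g_Y^2\right].
\end{align}
Here $\eta_H$ is the Higgs anomalous dimension, and we have omitted higher-order anomalous dimensions inside the bracket. Near the critical surface $\bar\mu^2$ is of one-loop size. At our accuracy the marginal couplings then run independently of it, and \eqref{eq:flowfull} becomes linear,
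\begin{align}\label{eq:flowlin}
\partial_t\bar\mu^2=\left(-2+\frac{\Gamma_H}{16\pi^2}\right)\bar\mu^2+F\,,\qquad
\Gamma_H=12\lambda+16\pi^2\eta_H\,,
\end{align}
where $F$ is the last term of \eqref{eq:flowfull} at $\bar\mu^2=0$.

Let $\bar\mu_c^2(k)$ be the critical solution of \eqref{eq:flowlin}. The distance $\delta=\bar\mu^2-\bar\mu_c^2$ obeys the homogeneous equation, and $\mu_R^2=k_0^2\,\delta(k_0)$ is the usual renormalized mass parameter. Hence
\begin{align}\label{eq:A}
\mu_R^2=\LUV^2\,e^{-A}\,\delta(\LUV)\,,\qquad A=\int\Gamma_H\,ds\,.
\end{align}
The sensitivity to a shift of the UV mass by an amount of order $\LUV^2$ is therefore
\begin{align}\label{eq:Delta1}
\Delta=\left|\frac{\partial\ln|\mu_R^2|}{\partial\bar\mu^2(\LUV)}\right|
=\frac{1}{|\delta(\LUV)|}=\frac{\LUV^2}{|\mu_R^2|}\,e^{-A}\,.
\end{align}
The position of the surface follows from the inhomogeneous equation. Up to power-suppressed terms,
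\begin{align}\label{eq:muc}
\bar\mu_c^2(\LUV)=\int_0^L dt\,F(t)\exp\left[-\int_t^L d\tilde t\left(2-\frac{\Gamma_H}{16\pi^2}\right)\right]\simeq\frac12F(\LUV)\,,
\end{align}
where the last step holds at leading order in the couplings.

The Barbieri-Giudice measure~\cite{BG} used in~\cite{GGLP} is the largest of the sensitivities $\Delta_j=|\partial\ln v/\partial\ln g_j(\LUV)|$, with $v^2=-\mu_R^2/\lambda$. Differentiating \eqref{eq:A} and keeping the terms enhanced by $1/\delta$, we find
\begin{align}\label{eq:BG}
\Delta_{\bar\mu^2}\simeq\frac{\Delta}{2}\,|\bar\mu_c^2|\,,\qquad
\Delta_{j}\simeq\frac{\Delta}{2}\left|\frac{\partial\bar\mu_c^2}{\partial\ln g_j}\right|,\qquad
\text{in particular}\quad\Delta_{y_t}\simeq\frac{3y_t^2(\LUV)}{16\pi^2}\,\Delta\,.
\end{align}
Near $10^8$\,GeV one has $y_t\approx0.6$, $g_2\approx0.59$, $g_Y\approx0.39$ and $\lambda\approx0$. This gives $\Delta_{y_t}:\Delta_{g_2}:\Delta_{\bar\mu^2}\approx2.2:0.8:0.6$, which is the ordering found numerically in~\cite{GGLP}.

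The two sources of tuning distinguished there, the size of $\LUV$ and the proximity to criticality, are the numerator and the denominator of \eqref{eq:Delta1}. The prefactors in \eqref{eq:BG} depend on the regulator. For instance, regulating the fermions at $\xi k$ instead of $k$ multiplies the top contribution to $F$ by $\xi^2$ and leaves the one-loop $\Gamma_H$ unchanged. Once the Higgs mass and the cutoff are given, the regulator-independent part of the tuning is thus determined by $A$ alone.

\section{General extensions and their fine-tuning}\label{sec:class}

We now allow for new physics between $k_0$ and $\LUV$, with thresholds $k_1<\dots<k_r$. Between thresholds the theory is a renormalizable gauge theory of real scalars $\phi_a$ and Weyl fermions $\psi_i$ with canonical kinetic terms,
\begin{align}\label{eq:L}
\mathcal L=\mathcal L_\textrm{kin}-\frac12\left[(m_{ij}+Y^a_{ij}\phi_a)\psi_i\psi_j+\textrm{h.c.}\right]-V(\phi)\,.
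\end{align}
At $k_0$ the only scalar left is the Higgs doublet $H$. Further doublets may mix with it at higher scales. In that case $H$ denotes the light direction transported along the flow, as defined in \Cref{app:flows}.

Let $\mathcal M(k)$ be the space of scalar mass matrices allowed by the symmetries, and let $n(k)$ be its dimension. We use the inner product $\langle X_1,X_2\rangle=\frac14\tr X_1X_2$. The projector $P$ onto $H$, which represents the operator $H^\dagger H$, then has unit length. The dimensionless mass matrix obeys
\begin{align}\label{eq:flowmatrix}
\partial_t\bar m^2=\left(-2+\frac{\Gamma}{16\pi^2}\right)\bar m^2+F\,.
\end{align}
The linear map $\Gamma$ depends only on the marginal couplings. The term $F$ collects the power-law contributions and those of cubic couplings and fermion masses. Neither depends on $\bar m^2$ at one loop. We write $\Gamma_H=\langle P,\Gamma P\rangle$ and keep the definition \eqref{eq:A} of $A$.

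We make three assumptions.
\begin{itemize}
\item[(i)] The doublet $H$ is not part of a larger multiplet, so that $P\in\mathcal M(k)$. The gauge fields that couple to it are those of SU(2)$_L$ and of any number of Abelian factors.
\item[(ii)] The scalars that stay light at a threshold acquire no expectation value there, and the same mass terms are allowed for them on both sides of it. The decoupling scalars may condense.
\item[(iii)] The other scalar mass operators are, on average, not irrelevant:
\begin{align}\label{eq:relevant}
\frac{\tr\Gamma-\Gamma_H}{16\pi^2}\le2\,(n-1)\,.
\end{align}
\end{itemize}
The last condition is empty if there are no new scalars. It can fail only if one of their mass operators has an anomalous dimension larger than $2$.

With several scalars, the Higgs mass alone is not a reliable measure of tuning. Every additional light scalar has to be tuned as well, and the sensitivity of a single mass can vanish at special values of the couplings, as it does at a focus point~\cite{FMM}. We therefore use the Jacobian of the map from UV to IR masses, in the spirit of the multi-parameter measures of~\cite{AthronMiller,Fichet,HHN}. Let $x_i$ be the entries of $\bar m^2(k_i)$ that involve a field decoupling at $k_i$, and define
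\begin{align}\label{eq:Deltadef}
\Delta=\frac{k_0^2}{|\mu_R^2|}\left|\det\frac{\partial\left(x_r,\dots,x_1,\bar\mu^2(k_0)\right)}{\partial\,\bar m^2(\LUV)}\right|.
\end{align}
We use orthonormal coordinates on $\mathcal M$ and hold the matching scales and all other UV parameters fixed.\footnote{Linear terms for gauge singlets do not feed back into the flow. They are held fixed at the thresholds where these singlets decouple.} Thus $1/\Delta$ measures the volume of UV mass parameters, in units of $\LUV^2$, that reproduces the scalar spectrum up to factors of order one. For $n=1$ it agrees with \eqref{eq:Delta1}.

The determinant can be computed without solving the mixing problem. Between thresholds, Liouville's formula applied to \eqref{eq:flowmatrix} gives the factor $\exp\int dt\,(2n-\tr\Gamma/16\pi^2)$. At a threshold, assumption (ii) implies that tree-level matching shifts the light block of the mass matrix by an amount independent of that block. This map has unit determinant. The flow below $k_i$ depends on $x_i$, but $x_i$ does not depend on that flow, so the full Jacobian matrix is block triangular. Multiplying the factors and using \eqref{eq:relevant}, we obtain
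\begin{align}\label{eq:Liouville}
\Delta=\frac{\LUV^2}{|\mu_R^2|}\,e^{-A}\exp\int_0^Ldt\left[2(n-1)-\frac{\tr\Gamma-\Gamma_H}{16\pi^2}\right]\ \ge\ \frac{\LUV^2}{|\mu_R^2|}\,e^{-A}\,.
\end{align}
The off-diagonal mixing induced by portal couplings has dropped out, and so have all power-law terms. It remains to bound $A$ from above.

\section{Bounding the scaling of the Higgs mass operator}\label{sec:bound}

In this Section we derive the central inequality. Let $e$ be a unit vector in field space along the neutral component of $H$, and define
\begin{align}\label{eq:defs}
\mathcal Y=e_aY^a\,,\qquad Y=\tr\mathcal Y^\dagger\mathcal Y\,,\qquad y_\textrm{max}^2=2\,\|\mathcal Y\|^2\,,\qquad G=9g_2^2+3g_A^2\,.
\end{align}
Here $\|\cdot\|$ is the largest singular value, so that $y_\textrm{max}$ is the largest individual Yukawa coupling of the Higgs. The quantity $g_A^2/4$ is the sum of the squared couplings of $H$ to the canonically normalized Abelian gauge fields. In the SM, $Y=3y_t^2$, $y_\textrm{max}=y_t$ and $g_A=g_Y$. In \Cref{app:flows} we show that every theory of our class satisfies
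\begin{align}
\Gamma_H&=12\lambda+2Y-\frac12G\,,\label{eq:GammaH}\\
\lambda'&\ge24\lambda^2+(4Y-G)\lambda-2y_\textrm{max}^2Y+\frac38\left[2g_2^4+(g_2^2+g_A^2)^2\right],\label{eq:lambda}
\end{align}
and that $\lambda$ can only jump upwards when a threshold is crossed towards the UV.

According to \eqref{eq:GammaH}, $A$ can be made large through $Y$ or through $\lambda$. The two are not independent. As in the triviality bounds~\cite{CMPP,Lindner}, a large positive $\lambda$ runs into a Landau pole unless fermion loops hold it down, and the same fermions contribute to $Y$. To make this quantitative, let $\kappa$ be any constant such that
\begin{align}\label{eq:kappa}
y_\textrm{max}^2(k)\le\kappa\quad\text{for}\quad k_0\le k\le\LUV\,,\qquad\text{and}\qquad 2\lambda(\LUV)<\kappa\,.
\end{align}
We impose no condition on the size of $Y$, on its scale dependence, or on the sign of $\lambda$.

We introduce $\ell=\lambda-G/48$ and $\zeta=\kappa-2\lambda$. Completing the square gives
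\begin{align}
24\lambda^2-G\lambda+\frac38\left[2g_2^4+(g_2^2+g_A^2)^2\right]=24\ell^2+\frac{3}{32}\left(3g_2^4+2g_2^2g_A^2+3g_A^4\right)\ge24\ell^2\,.
\end{align}
Since $Y\ge0$, \eqref{eq:lambda} and \eqref{eq:kappa} imply $\lambda'\ge24\ell^2-2Y\zeta$, that is,
\begin{align}\label{eq:zeta}
\zeta'\le-48\,\ell^2+4Y\zeta\,.
\end{align}
At thresholds $\zeta$ can only jump downwards. Therefore $\zeta(s)\exp(-4\int_0^sY)$ is non-increasing. It is positive at $s=S$, and so $\zeta>0$ at all scales. We may then divide \eqref{eq:zeta} by $4\zeta$ and integrate. The jumps contribute with a favourable sign and can be dropped, which leaves
\begin{align}\label{eq:B}
12\int\frac{\ell^2}{\zeta}\,ds\le B\,,\qquad
B=W+\frac14\ln\frac{\kappa-2\lambda(k_0)}{\kappa-2\lambda(\LUV)}\,,\qquad W=\int Y\,ds\,.
\end{align}
In particular $B\ge0$. The factor $e^{2W}$ is the Yukawa part of the wave function renormalization of the Higgs field.

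Next, let $I=12\int\ell\,ds$. Because $\lambda\ge\ell$, we have $12\int\zeta\,ds\le12\kappa S-2I$. The Cauchy-Schwarz inequality then gives
\begin{align}
I^2\le\left(12\int\frac{\ell^2}{\zeta}\,ds\right)\left(12\int\zeta\,ds\right)\le B\,(12\kappa S-2I)\,.
\end{align}
Solving this quadratic inequality, we find
\begin{align}\label{eq:h}
I\le h(B)\,,\qquad h(B)=\sqrt{B^2+12\kappa SB}-B\,.
\end{align}
The function $h$ is increasing and satisfies
\begin{align}\label{eq:hbounds}
h(B)\le\sqrt{12\kappa SB}\qquad\text{and}\qquad h(B)\le6\kappa S\,.
\end{align}
Finally, \eqref{eq:GammaH} reads $\Gamma_H=12\ell+2Y-G/4$. We conclude that every one-loop trajectory satisfying (i) and \eqref{eq:kappa} obeys
\begin{align}\label{eq:main}
\boxed{\;A\ \le\ 2W+\sqrt{B^2+12\kappa SB}-B-\frac14\int G\,ds\;}
\end{align}
With (ii) and (iii), this is a lower bound on the tuning through \eqref{eq:Liouville}.

The inequality can be saturated. Switch off the SM gauge and Yukawa couplings, and add an SU($N$) gauge theory with even $N$ and $11N/2$ Dirac flavours in the fundamental representation. Its coupling $g_N$ does not run at one loop. Let two flavours form an electroweak doublet $\Psi$ and a third a singlet $\chi$, with the single Yukawa term $y\,\bar\Psi_LH\chi_R+\textrm{h.c.}$ Then $Y=Ny^2$ and
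\begin{align}
(\ln y)'=\left(N+\frac32\right)y^2-\frac{3(N^2-1)}{N}\,g_N^2\,,\qquad
\lambda'=24\lambda^2+4Ny^2\lambda-2Ny^4\,.
\end{align}
For any $\kappa$ we can choose $g_N$ such that
\begin{align}
y^2=\kappa\,,\qquad\lambda=\frac{\kappa}{12}\left(\sqrt{N^2+12N}-N\right)<\frac\kappa2
\end{align}
is a constant solution. On it $B=W=N\kappa S$ and $A=\kappa S\,(N+\sqrt{N^2+12N})$. This is \eqref{eq:main} with equality, for every $\kappa$, every $S$ and every even $N$.

The same flows constrain weakly coupled fixed points at which $H$ is not gauged. Setting $\lambda'=G=0$ in \eqref{eq:lambda} gives $\Gamma_H\le Y+\sqrt{Y^2+12y_\textrm{max}^2Y}$. As shown in \Cref{app:flows}, $y_\textrm{max}^2\le Y$ and $\Gamma$ is symmetric. Hence $\Gamma$ has an eigenvalue not larger than $\Gamma_H$ whose eigenvector overlaps with $P$. The dimension $d_S$ of the lowest non-trivial singlet in $H^\dagger\times H$ and the dimension $d_H=1+Y/16\pi^2$ of the Higgs field therefore satisfy, at leading order,
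\begin{align}\label{eq:CFT}
d_S-2\le\left(1+\sqrt{13}\right)(d_H-1)\,.
\end{align}
This is an analytic weak-coupling counterpart of the bootstrap bounds~\cite{RRTV,PSV}.

\section{Quantifying the minimal fine-tuning}\label{sec:numbers}

To turn \eqref{eq:main} into a number we need an upper limit on $W$. As in conformal technicolor~\cite{LutyOkui,RRTV}, it is supplied by the top quark. We neglect the other SM Yukawa couplings and add one assumption.
\begin{itemize}
\item[(iv)] The quark doublet $Q$ of the third generation and the singlet $t^c$ are not part of larger multiplets and do not mix with new fermions. Their only Yukawa couplings are of the form $Q\,t^cH_i$, where the $H_i$ are doublets with the charges of $H$.
\end{itemize}
This covers new physics coupled only to the Higgs sector, which is the setting of~\cite{GGLP}. The coupling $y_t$ is then continuous at thresholds, and \Cref{app:flows} gives
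\begin{align}\label{eq:yt}
(\ln y_t)'=Y+\frac32\sum_i|y_{t,i}|^2-3(C_Q+C_t)\,.
\end{align}
Here $y_{t,i}$ is the coupling to $H_i$, and $C_Q$ and $C_t$ are the quadratic Casimirs weighted with the squared gauge couplings. Since $y_t(\LUV)\le y_\textrm{max}\le\sqrt\kappa$, integration yields
\begin{align}\label{eq:W}
W\le\ln\frac{\sqrt\kappa}{y_t(k_0)}+3\int(C_Q+C_t)\,ds\,.
\end{align}

It is instructive to switch off the gauge interactions of the top quark first. For $\lambda(k_0)\ge0$ and $\lambda(\LUV)\le\kappa/4$ we have $B\le W+\frac14\ln2$, so that $B$ is bounded by the constant $B_0=\ln(\sqrt\kappa/y_t(k_0))+\frac14\ln2$. Combining \eqref{eq:Liouville}, \eqref{eq:main} and \eqref{eq:hbounds}, we get
\begin{align}\label{eq:subpower}
\Delta\ge\frac{y_t^2(k_0)}{\kappa}\,\frac{\LUV^2}{|\mu_R^2|}\exp\left(-\frac{\sqrt{3\kappa B_0L}}{2\pi}\right).
\end{align}
The possible gain grows more slowly than any power of $\LUV$. In this limit no choice of new fields, even one that depends on $\LUV$, lowers the exponent $2$ of the hierarchy problem.

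We now restore the SM gauge couplings. We take the new fields to be colourless, the SM fields to be neutral under the new gauge group, and the new gauge bosons to be SM singlets that do not mix with the SM ones. Then
\begin{align}
3(C_Q+C_t)=8g_3^2+\frac94g_2^2+\frac{17}{12}g_Y^2\,,\qquad \frac{1}{g_3^2(s)}=\frac{1}{g_3^2(k_0)}+14s\,.
\end{align}
The running of $g_2$ and $g_Y$ depends on the model, and we only require $g_2^2,\,g_Y^2\le\kappa$ at $\LUV$. Additional matter increases the one-loop coefficients, so each $1/g^2$ is a concave function of $s$. It lies above the straight line from $1/g^2(k_0)$ to $1/\kappa$, which implies
\begin{align}
\int g^2\,ds\le S\,\hat g^2\,,\qquad\hat g^2=\frac{\ln\left(\kappa/g^2(k_0)\right)}{1/g^2(k_0)-1/\kappa}\,.
\end{align}
We again take $\lambda(\LUV)\le\kappa/4$ and drop the negative last term of \eqref{eq:main}. The result is
\begin{align}\label{eq:final}
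\Delta&\ge\Delta_*=\frac{\LUV^2}{|\mu_R^2|}\,e^{-A_*}\,,\qquad A_*=2W_*+h\!\left(W_*+\tfrac14\ln2\right),\notag\\
W_*&=\ln\frac{\sqrt\kappa}{y_t(k_0)}+\frac47\ln\left(1+14g_3^2(k_0)S\right)+\left(\frac94\hat g_2^2+\frac{17}{12}\hat g_Y^2\right)S\,.
\end{align}
Apart from $\kappa$ and $\LUV$, this bound contains only measured quantities.

\begin{table}[t]
\centering
\begin{tabular}{cc ccc ccc}
\toprule
&&\multicolumn{3}{c}{$\kappa=4$}&\multicolumn{3}{c}{$\kappa=4\pi$}\\
\cmidrule(lr){3-5}\cmidrule(lr){6-8}
$\LUV$ [GeV]&$\LUV^2/|\mu_R^2|$&$W_*$&$A_*$&$\Delta_*$&$W_*$&$A_*$&$\Delta_*$\\
\midrule
$10^{4}$&$1.2\cdot10^{4}$&1.06&2.64&$8.2\cdot10^{2}$&1.67&4.73&$1.0\cdot10^{2}$\\
$10^{6}$&$1.2\cdot10^{8}$&1.33&3.66&$2.9\cdot10^{6}$&1.97&6.52&$1.7\cdot10^{5}$\\
$10^{10}$&$1.2\cdot10^{16}$&1.76&5.35&$5.4\cdot10^{13}$&2.46&9.49&$8.7\cdot10^{11}$\\
$10^{19}$&$1.2\cdot10^{34}$&2.49&8.50&$2.3\cdot10^{30}$&3.34&15.07&$3.2\cdot10^{27}$\\
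\bottomrule
\end{tabular}
\caption{Values of the closed-form bound \eqref{eq:final}, with $\Delta_*$ rounded down. They hold for any number of new colourless fermions and scalars satisfying the assumptions in the text.}
\label{tab:bounds}
\end{table}

In \Cref{tab:bounds} we evaluate \eqref{eq:final} with the values $y_t=0.937$, $g_3=1.167$, $g_2=0.648$, $g_Y=0.358$ and $|\mu_R^2|=(93\,\textrm{GeV})^2$ at $k_0=173.3$\,GeV~\cite{Buttazzo}. For $\kappa=4$, the running can remove at most a factor of about $14$ from a little hierarchy with $\LUV=10$\,TeV. For a Planckian cutoff it can remove fewer than four of the $34$ orders of magnitude. Allowing $\kappa=4\pi$ raises the latter number to fewer than seven.

Higher orders enter the argument in a simple way. Suppose that they add $r_\Gamma$ to \eqref{eq:GammaH} and subtract $r_\lambda$ from the right-hand side of \eqref{eq:lambda}. As long as $\zeta>0$, the same steps give \eqref{eq:main} with $\int r_\Gamma\,ds$ added and with $B$ replaced by $B+\int r_\lambda/(2\zeta)\,ds$. A correction to \eqref{eq:yt} likewise shifts \eqref{eq:W} by its integral. We have not bounded these remainders for a general theory. The columns with $\kappa=4\pi$ lie at the edge of perturbation theory and should be read accordingly.

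\section{Consistent deformations and new physics}\label{sec:deformations}

We can now address the questions left open in~\cite{GGLP}. There, new physics was described by
\begin{align}
\partial_t\bar\mu^2=(\partial_t\bar\mu^2)_\textrm{SM}+c_1\bar\mu^2+c_2\,,\qquad
\partial_t\lambda=(\partial_t\lambda)_\textrm{SM}+c_3\lambda+c_4\,,
\end{align}
with independent constants $c_i$ and an undeformed top Yukawa flow. Suppose that the deformations arise from new fermions and scalars, and let $Y_N$ be the new contribution to $Y$. The flows of \Cref{app:flows} then require
\begin{align}\label{eq:ci}
c_1=\frac{Y_N}{8\pi^2}\ge0\,,\qquad c_3=2c_1\,,\qquad c_4\ge-\kappa\,c_1\,,\qquad
\partial_t\ln y_t=(\partial_t\ln y_t)_\textrm{SM}+\frac{c_1}{2}\,.
\end{align}
Our bound holds for all functions $c_i(k)$ compatible with these relations. The coefficient $c_2$ only moves the critical surface and does not affect $\Delta$. The average of $c_1$ over $t$ is at most $2W_*/L$. Even for $\kappa=4\pi$, this is below $0.46$ at $\LUV=10^6$\,GeV and below $0.18$ at $10^{19}$\,GeV. Making the mass operator marginal in this way would require $c_1\approx2$.

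The last relation in \eqref{eq:ci} also changes the behaviour of the Barbieri-Giudice measure. Consider a theory with no new scalars, in which the SM fields carry no new gauge charges. Equations \eqref{eq:GammaH} and \eqref{eq:yt} give
\begin{align}
\Gamma_H-(\ln y_t^2)'=12\lambda-3y_t^2+16g_3^2+\frac43g_Y^2\,.
\end{align}
Inserting this into \eqref{eq:BG}, we find
\begin{align}\label{eq:Dyt}
\Delta_{y_t}\simeq\frac{3y_t^2(k_0)}{16\pi^2}\,\frac{\LUV^2}{|\mu_R^2|}\exp\left[-\int\left(12\lambda-3y_t^2+16g_3^2+\frac43g_Y^2\right)ds\right].
\end{align}
The quantity $Y$ has cancelled. What is gained in the scaling of the mass is lost in the growth of $y_t(\LUV)$, as in the conformal estimate of~\cite{RRTV}. The direct reduction of the dominant sensitivity with $c_1$ seen in~\cite{GGLP} thus disappears once $c_1$ is included in the top Yukawa flow. A gain through $\lambda$ remains possible, and it is limited by \eqref{eq:h}.

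Finally, we ask what a natural theory would need if assumption (iv) is given up. Let $y_t(k)$ be any continuous, non-vanishing Yukawa coupling of $H$ that reduces to that of the top quark at $k_0$. Define $\gamma_t=(Y-(\ln y_t)')/16\pi^2$, the amount by which interactions lower the dimension of the top bilinear, and let $\langle\gamma_t\rangle$ be its average over $t$. Then $W\le\ln(\sqrt\kappa/y_t(k_0))+L\langle\gamma_t\rangle$. With $h\le6\kappa S$ we obtain
\begin{align}\label{eq:escape}
\Delta\ge\frac{y_t^2(k_0)}{\kappa}\,\frac{k_0^2}{|\mu_R^2|}\left(\frac{\LUV}{k_0}\right)^{2-2\langle\gamma_t\rangle-3\kappa/8\pi^2}.
\end{align}
For $\LUV=10^{19}$\,GeV and $\kappa=4\pi$, a tuning $\Delta\le100$ requires $\langle\gamma_t\rangle\ge0.68$. This is about ten times the QCD value at the top mass, and it has to be sustained over the whole flow. Such a theory is no longer weakly coupled. Models in which the top quark mixes with a strong conformal sector~\cite{Terao} take this route.

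\section{Conclusions}\label{sec:conclusions}

The Wilsonian analysis of~\cite{GGLP} indicated that, among simple deformations of the SM, only a large anomalous dimension reduces the fine-tuning substantially. We have bounded this effect for a broad class of renormalizable extensions. Liouville's formula removes portal mixing and power-law terms from the problem. The flow of the quartic coupling then ties the anomalous dimension of $H^\dagger H$ to that of $H$ through \eqref{eq:main}, an inequality that explicit models saturate. The top Yukawa coupling limits the latter and leads to the minimal tuning \eqref{eq:final}. Neither large multiplicities nor correlated running deformations evade this result.

The bound concerns the ability of the flow to erase generic UV boundary conditions. It does not constrain symmetries that make those boundary conditions special, such as supersymmetry or a Goldstone shift symmetry. It also does not cover a Higgs embedded in a larger multiplet below $\LUV$, non-canonical fermions~\cite{GiesPicciau,EckertGies}, gravitational fluctuations~\cite{Wetterich26} or strong dynamics. Whether an inequality like \eqref{eq:main} holds for non-perturbative flows remains open.

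\appendix
\section*{Appendices}
\section{One-loop flows along the Higgs direction}\label{app:flows}

In this Appendix we derive \eqref{eq:GammaH}, \eqref{eq:lambda} and \eqref{eq:yt}. We start from the standard one-loop equations for the theory \eqref{eq:L} in Landau gauge~\cite{CW,MV,LWX},
\begin{align}
V'&=\frac12\STr M^4+(\gamma\phi)_a\,\partial_aV\,,\qquad\gamma_{ab}=\textrm{Re}\tr(Y^{a\dagger}Y^b)-3(C_S)_{ab}\,,\label{eq:V}\\
(Y^a)'&=\frac12\left(Y^bY^{b\dagger}Y^a+Y^aY^{b\dagger}Y^b\right)+2Y^bY^{a\dagger}Y^b\notag\\
&\quad+Y^b\,\textrm{Re}\tr(Y^{b\dagger}Y^a)-3\{C_F,Y^a\}\,.\label{eq:Ya}
\end{align}
Here $C_S$ and $C_F$ are the scalar and fermion Casimirs weighted with the squared gauge couplings. In terms of the field-dependent mass matrices,
\begin{align}
\STr M^4=\tr(\partial^2V)^2-2\tr(M_F^\dagger M_F)^2+3\tr M_V^4\,.
\end{align}

If several doublets are present, $\gamma$ mixes them. We define the Higgs direction at $k_0$ as that of the SM and transport it by
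\begin{align}\label{eq:transport}
e'=-(\gamma-\gamma_e)\,e\,,\qquad\gamma_e=e\cdot\gamma e=Y-\frac14G\,.
\end{align}
This preserves $|e|=1$. At a threshold, $e$ is continued by embedding the light fields in the larger field space. Since $\gamma$ commutes with the symmetries, $e$ always lies in a doublet, which we call $H$. The group SU(2)$_L$ acts transitively on the unit sphere of this doublet. Therefore $P\gamma P=\gamma_eP$, and the quartic part $V_4$ of the potential restricted to $H$ is $\lambda|\phi|^4/4$. This defines $\lambda$.

For the mass operator, write $V\supset\frac12m^2_{ab}\phi_a\phi_b+\frac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d$. The terms of \eqref{eq:V} that are quadratic in $\phi$ and linear in $m^2$ give
\begin{align}
(\Gamma m^2)_{ab}=\lambda_{abcd}\,m^2_{cd}+\{\gamma,m^2\}_{ab}\,,
\end{align}
which is a symmetric map. With all indices in $H$ we have $\lambda_{abcd}=2\lambda(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$, so that $\lambda_{abcd}P_{ab}P_{cd}=48\lambda$. Hence $\Gamma_H=\frac14(48\lambda+8\gamma_e)$, which is \eqref{eq:GammaH}.

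For the quartic coupling we differentiate $\lambda=4V_4(e)$. By \eqref{eq:transport}, the rotation of $e$ cancels the off-diagonal part of $\gamma$ in \eqref{eq:V}. This leaves
\begin{align}\label{eq:lambdaexact}
\lambda'=2\STr M^4(e)+4\gamma_e\lambda\,,
\end{align}
where all dimensionful parameters are set to zero in the supertrace. The scalar term is the sum of the squares of all entries of $\partial^2V_4(e)$. It is at least the contribution of the $H$ block, whose eigenvalues are $3\lambda,\lambda,\lambda,\lambda$. The non-zero squared vector masses are $g_2^2/4$, twice, and $(g_2^2+g_A^2)/4$. Thus
\begin{align}
&\tr\left(\partial^2V_4(e)\right)^2\ge12\lambda^2\,,\qquad
2\tr(\mathcal Y^\dagger\mathcal Y)^2\le2\|\mathcal Y\|^2\,Y=y_\textrm{max}^2Y\,,\notag\\
&3\tr M_V^4=\frac3{16}\left[2g_2^4+(g_2^2+g_A^2)^2\right].
\end{align}
Inserting these into \eqref{eq:lambdaexact} gives \eqref{eq:lambda}.

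At a threshold, we expand around the vacuum of the heavy scalars $\chi$. The terms that affect the low-energy quartic coupling are $\frac12\chi\cdot M^2\chi+\chi\cdot J(H)$, where $M^2$ is positive definite and $J$ is quadratic in $H$. Eliminating $\chi$ adds $-\frac12J\cdot M^{-2}J\le0$ to the potential. Heavy fermions and vectors do not contribute to it at tree level. The coupling $\lambda$ just below a threshold is therefore never larger than just above it.

The matrix $\mathcal Y$ is symmetric and only connects fermions of integer weak isospin with fermions of half-integer weak isospin. It is thus block off-diagonal, and its non-zero singular values come in pairs. This gives $y_\textrm{max}^2=2\|\mathcal Y\|^2\le Y$, as used in \eqref{eq:CFT}.

Lastly, we contract \eqref{eq:Ya} with $e$. The rotation of $e$ again cancels the off-diagonal scalar anomalous dimension, and we get
\begin{align}
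\mathcal Y'=\frac12\left(Y^bY^{b\dagger}\mathcal Y+\mathcal YY^{b\dagger}Y^b\right)+2Y^b\mathcal Y^\dagger Y^b+Y\mathcal Y-3\{C_F,\mathcal Y\}\,.
\end{align}
The entry between the top component of $Q$ and $t^c$ is $y_t/\sqrt2$. Under assumption (iv), the matrix $Y^bY^{b\dagger}$ equals $\sum_i|y_{t,i}|^2$ on $Q$ and twice this on $t^c$. The vertex term vanishes for this entry. Indeed, both factors $Y^b$ come from couplings that are holomorphic in the doublets, and $\sum_b(\partial H_i/\partial\phi_b)(\partial H_j/\partial\phi_b)=0$. The remaining terms give \eqref{eq:yt}.

\begin{thebibliography}{99}

\bibitem{tHooft} G.~'t~Hooft, \emph{Naturalness, chiral symmetry, and spontaneous chiral symmetry breaking}, NATO Sci.\ Ser.\ B \textbf{59} (1980) 135.

\bibitem{Wetterich84} C.~Wetterich, \emph{Fine-tuning problem and the renormalization group}, Phys.\ Lett.\ B \textbf{140} (1984) 215.

\bibitem{AokiIso} H.~Aoki and S.~Iso, \emph{Revisiting the naturalness problem: who is afraid of quadratic divergences?}, Phys.\ Rev.\ D \textbf{86} (2012) 013001 [arXiv:1201.0857].

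\bibitem{Bornholdt} S.~Bornholdt and C.~Wetterich, \emph{Selforganizing criticality, large anomalous mass dimension and the gauge hierarchy problem}, Phys.\ Lett.\ B \textbf{282} (1992) 399.

\bibitem{GiesPicciau} H.~Gies and M.~Picciau, \emph{Self-organized criticality in a relativistic Yukawa theory with Luttinger fermions} (2025).

\bibitem{EckertGies} T.~Eckert and H.~Gies, \emph{Global effective-potential flow of a self-organized critical relativistic Luttinger-Yukawa model}, arXiv:2611.41392.

\bibitem{Wetterich26} C.~Wetterich, \emph{Fermi scale from quantum gravity scaling solution}, arXiv:2601.16731.

\bibitem{Wetterich93} C.~Wetterich, \emph{Exact evolution equation for the effective potential}, Phys.\ Lett.\ B \textbf{301} (1993) 90.

\bibitem{Krajewski} T.~Krajewski and Z.~Lalak, \emph{Fine-tuning and vacuum stability in the Wilsonian effective action}, Phys.\ Rev.\ D \textbf{92} (2015) 075009.

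\bibitem{GSZ} H.~Gies, R.~Schmieden and L.~Zambelli, \emph{Interplay of chiral transitions in the Standard Model}, arXiv:2306.05943.

\bibitem{GGLP} J.~P.~Garc\'es, F.~Goertz, M.~Lindner and \'A.~Pastor-Guti\'errez, \emph{The quantum criticality of the Standard Model and the hierarchy problem}, arXiv:2506.15919.

\bibitem{LutyOkui} M.~A.~Luty and T.~Okui, \emph{Conformal technicolor}, JHEP \textbf{09} (2006) 070 [hep-ph/0409274].

\bibitem{Terao} H.~Terao, \emph{Higgs and top quark coupled with a conformal gauge sector}, arXiv:0705.0443.

\bibitem{RRTV} R.~Rattazzi, V.~S.~Rychkov, E.~Tonni and A.~Vichi, \emph{Bounding scalar operator dimensions in 4D CFT}, JHEP \textbf{12} (2008) 031 [arXiv:0807.0004].

\bibitem{PSV} D.~Poland, D.~Simmons-Duffin and A.~Vichi, \emph{Carving out the space of 4D CFTs}, JHEP \textbf{05} (2012) 110 [arXiv:1109.5176].

\bibitem{BG} R.~Barbieri and G.~F.~Giudice, \emph{Upper bounds on supersymmetric particle masses}, Nucl.\ Phys.\ B \textbf{306} (1988) 63.

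\bibitem{FMM} J.~L.~Feng, K.~T.~Matchev and T.~Moroi, \emph{Focus points and naturalness in supersymmetry}, Phys.\ Rev.\ D \textbf{61} (2000) 075005.

\bibitem{AthronMiller} P.~Athron and D.~J.~Miller, \emph{A new measure of fine tuning}, Phys.\ Rev.\ D \textbf{76} (2007) 075010.

\bibitem{Fichet} S.~Fichet, \emph{Quantified naturalness from Bayesian statistics}, Phys.\ Rev.\ D \textbf{86} (2012) 125029.

\bibitem{HHN} J.~Halverson, T.~R.~Harvey and M.~Nee, \emph{Naturalness and Fisher information}, arXiv:2603.01411.

\bibitem{CMPP} N.~Cabibbo, L.~Maiani, G.~Parisi and R.~Petronzio, \emph{Bounds on the fermions and Higgs boson masses in grand unified theories}, Nucl.\ Phys.\ B \textbf{158} (1979) 295.

\bibitem{Lindner} M.~Lindner, \emph{Implications of triviality for the Standard Model}, Z.\ Phys.\ C \textbf{31} (1986) 295.

\bibitem{Buttazzo} D.~Buttazzo et al., \emph{Investigating the near-criticality of the Higgs boson}, JHEP \textbf{12} (2013) 089 [arXiv:1307.3536].

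\bibitem{CW} S.~Coleman and E.~Weinberg, \emph{Radiative corrections as the origin of spontaneous symmetry breaking}, Phys.\ Rev.\ D \textbf{7} (1973) 1888.

\bibitem{MV} M.~E.~Machacek and M.~T.~Vaughn, \emph{Two-loop renormalization group equations in a general quantum field theory I--III}, Nucl.\ Phys.\ B \textbf{222} (1983) 83; \textbf{236} (1984) 221; \textbf{249} (1985) 70.

\bibitem{LWX} M.~Luo, H.~Wang and Y.~Xiao, \emph{Two-loop renormalization group equations in general gauge field theories}, Phys.\ Rev.\ D \textbf{67} (2003) 065019.

\end{thebibliography}

\end{document}
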